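\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\bC}{\mathbb C}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\ii}{\mathbf i}
\newcommand{\dra}{\dashrightarrow}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[A Short Proof of the Equivalence of Mirror Families]{A Short Proof of the Equivalence of Mirror Families for String Degenerations of Flag Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Each reduced word for the longest element of $S_{n+1}$ gives a toric degeneration of the flag variety $SL_{n+1}/B$. Rusinko attached a candidate mirror family to each degeneration, and showed by a case analysis of braid moves that all of these families are birational. We give a short, self-contained proof. A symmetric difference of edge sets turns the rigorous paths of Gleizer and Postnikov into the terms of a minor. This lets us solve the box equations outright and write every family in terms of one product of matrices, after which a braid move is an identity between $3\times3$ matrices. We also recover the agreement with Batyrev's family for small degenerations.
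\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Let $G=SL_{n+1}(\bC)$ and let $B$ be a Borel subgroup. A conjectural mirror for the anticanonical Calabi-Yau hypersurfaces in $G/B$ was obtained by Batyrev, Ciocan-Fontanine, Kim and van Straten \cite{BCKS} from one particular toric degeneration, and Batyrev \cite{Bat} formulated the construction for all small toric degenerations. By work of Caldero \cite{Cal} and of Alexeev and Brion \cite{AB}, every reduced word $\ii$ for the longest element of the Weyl group gives a degeneration of $G/B$ to the toric variety of a string polytope $\Delta=\Delta(\ii)$. These string degenerations need not be small.

Rusinko \cite{Rus} defined a family $F_\ii$ of hypersurfaces in a torus for every $\ii$. Its equation has a monomial for each inequality of $\Delta$, and the coefficients are subject to binomial relations, the \emph{combinatorial box equations}. His main theorem says that any two of these families are birational, compatibly with an isomorphism of their parameter spaces. The proof follows each ingredient through a braid move. It classifies the paths that index the inequalities according to $22$ pairs of entry and exit points, transforms the resulting monomials in turn, and checks that the box equations survive, which involves $26$ configurations in eight groups.

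We prove the same theorem (Theorem \ref{thm:main}) without following any path or box through a braid move. For a fixed word, a bijection given by one table identifies the paths with motions of particles, called trails. Trails make two things visible. First, the box equations say that after a rescaling of the torus just $n$ coefficients remain. Second, the rescaled equation is a function of a single triangular matrix, and this function does not involve $\ii$. Changing the word then amounts to factoring the same matrix in another way. The only results quoted in the proof are the Cauchy-Binet formula and the fact that braid moves connect all reduced words. We obtain birationality for every member of the family, not only the general one.

Several ingredients have a history. Trails, the matrix factorizations, their braid relation and the expansion of minors over trails come from Berenstein and Zelevinsky \cite{BZ}. Functions of a triangular matrix of the kind we use occur in the geometric crystals of Berenstein and Kazhdan \cite{BK} and in Rietsch's mirror construction \cite{Rie}. The closest work after \cite{Rus} is that of Genz, Koshevoy and Schumann \cite{GKS} and of Bossinger and Fourier \cite{BF}. These authors determine how the paths, or their generating function, change under a braid move, and relate them to the cluster superpotential and, in \cite{GKS}, to the Berenstein-Kazhdan function. So the connection between path sums and minors is known, although those papers are not concerned with the box equations. Kanakubo, Koshevoy and Nakashima \cite{KKN} generate the monomials of such minors from one another by local moves, for all minuscule weights, and the connectivity in our Proposition \ref{prop:linked} is a type $A$ form of their result. Our contribution is the direct bijection, for which we know no earlier reference, and its use to replace all three case analyses. We prove what we need from these works rather than quote it.

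Section \ref{sec:prelim} recalls the definition of $F_\ii$. In Section \ref{sec:trails} we pass from paths to trails and determine which paths are tied together by box equations. Section \ref{sec:birational} contains the proof of the main theorem.

Section \ref{sec:small} is a supplement, on which the main theorem does not depend. There we deduce two further results of \cite{Rus}: the dual of $\Delta$ is integral, and $F_\ii$ is Batyrev's family when the degeneration is small.

\section{Preliminaries}
\label{sec:prelim}

The definitions in this section are those of \cite[Sect.~2]{Rus}. Put $N=n(n+1)/2$, and let $\ii=(i_1,\dots,i_N)$ be a reduced word for the longest element of $S_{n+1}$. We write $C$ for the Cartan matrix, so $C_{i,i}=2$, $C_{i,i\pm1}=-1$, and the other entries vanish. Let $T=(\bC^*)^N$, with coordinates $t_1,\dots,t_N$.

The \emph{string diagram} of $\ii$ has $n+1$ strings, occupying positions $1,\dots,n+1$ from left to right, and $N$ crossings, numbered from the top. Crossing $j$ interchanges the strings in positions $i_j$ and $i_j+1$, and is said to lie in \emph{column} $i_j$. The string $U_r$ has position $r$ at the top, and its lower end $b_r$ has position $n+2-r$. Any two strings cross exactly once. \emph{Level} $j$ is a horizontal line just below crossing $j$, and level $0$ is the top.

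The crossings cut the strings into \emph{edges}. We name the four edges at a crossing NW, NE, SW and SE. If $U_r$ and $U_s$ meet there and $r<s$, then NW and SE lie on $U_r$, while NE and SW lie on $U_s$.

\begin{definition}[\cite{GP}]
Let $1\le k\le n$. Direct $U_1,\dots,U_k$ upward and $U_{k+1},\dots,U_{n+1}$ downward. A \emph{rigorous path of type $k$} is a directed path from $b_k$ to $b_{k+1}$ that visits no crossing twice and obeys the following rules at the crossing of $U_r$ and $U_s$, where $r<s$:
\begin{enumerate}
\item if both strings point upward, it does not pass straight through along $U_r$;
\item if both strings point downward, it does not pass straight through along $U_s$.
\end{enumerate}
\end{definition}

The monomial $t^p$ of a rigorous path $p$ has a factor $t_j^{-1}$ for each crossing $j$ at which $p$ turns onto a string with a larger label, and a factor $t_j$ for each crossing $j$ at which it turns onto a string with a smaller label. There are also $N$ monomials
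\[
t^{\lambda_j}=t_j\prod_{l>j}t_l^{\,C_{i_j,i_l}},\qquad 1\le j\le N.
\]
Let $\mathcal D$ consist of the rigorous paths of all types and the symbols $\lambda_j$. For $d\in\mathcal D$, let $M_d\in\bZ^N$ be the exponent vector of $t^d$. The polytope $\Delta\subset\bR^N$ is given by the string inequalities $\langle M_p,x\rangle\le0$ and the $\lambda$-inequalities $\langle M_{\lambda_j},x\rangle\le2$; see \cite{AB,GP}.

A \emph{box} is a bounded region of the diagram. We record it by its top and bottom crossings, so that boxes are the pairs $(j,l)$, $j<l$, of consecutive crossings in one column. For a box in column $i$,
\begin{equation}
\label{eq:box}
\frac{t^{\lambda_j}}{t^{\lambda_l}}=t_j\,t_l\prod_{j<h<l,\ i_h=i\pm1}t_h^{-1}.
\end{equation}

\begin{definition}
An ordered pair $(p,p')$ of rigorous paths satisfies the \emph{box conditions} for the box $(j,l)$ if $t^pt^{\lambda_j}=t^{p'}t^{\lambda_l}$, the exponent of $t_j$ in $t^p$ is $-1$, and the exponent of $t_l$ in $t^{p'}$ is $1$. The associated \emph{combinatorial box equation} is
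\[
a_p\,a_{\lambda_j}=a_{p'}\,a_{\lambda_l}.
\]
\end{definition}

\begin{definition}
The parameter space $P_\ii$ is the subscheme of $(\bC^*)^{\mathcal D}$ cut out by all combinatorial box equations. The family $F_\ii\subset P_\ii\times T$ is the zero scheme of
\[
f_{\ii,a}(t)=1-\sum_{d\in\mathcal D}a_d\,t^d .
\]
Its fiber over $a\in P_\ii$ is denoted $Z_{\ii,a}$.
\end{definition}

\begin{example}
\label{ex:121}
For $\ii=(1,2,1)$ the monomials $t^{\lambda_j}$ are $t_1t_2^{-1}t_3^2$, $t_2t_3^{-1}$ and $t_3$. There are two paths of type $1$, with $t^p=t_1^{-1}$ and $t^{p'}=t_2^{-1}t_3$, and one of type $2$, with monomial $t_3^{-1}$. The only box equation is $a_pa_{\lambda_1}=a_{p'}a_{\lambda_3}$.
\end{example}

Any two reduced words are joined by a chain of \emph{2-moves} $(i,i')\leftrightarrow(i',i)$, where $|i-i'|>1$, and \emph{3-moves} $(i,i+1,i)\leftrightarrow(i+1,i,i+1)$, applied to consecutive letters.

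\section{Classification of Rigorous Paths by Trails}
\label{sec:trails}

The word $\ii$ is fixed throughout this section.

\subsection{Paths and Trails}

For $1\le k\le n$ put $m=n+1-k$ and
\[
I^k=\{k+1,\dots,n+1\},\qquad J^k=\{1,\dots,m-1\}\cup\{m+1\}.
\]
The next definition is a special case of the $\ii$-trails of \cite{BZ}.

\begin{definition}
A \emph{trail of type $k$} is a sequence of sets $I^k=I_0,I_1,\dots,I_N=J^k$ in which each step $j$, with $i=i_j$, is of one of two kinds:
\begin{enumerate}
\item a \emph{rest}: $I_j=I_{j-1}$;
\item a \emph{jump} in column $i$: the set $I_{j-1}$ contains $i+1$ but not $i$, and $I_j$ is obtained from it by replacing $i+1$ with $i$.
\end{enumerate}
The \emph{weight} of the trail is $\prod_jt_j^{e_j}$, where $e_j=0$ at a jump and $e_j=[i\in I_j]-[i+1\in I_j]$ at a rest. Here a bracket is $1$ if the statement in it holds and $0$ otherwise.
\end{definition}

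We think of $I_j$ as the set of positions occupied by particles at level $j$. To compare trails with paths we need a familiar property of pseudoline arrangements (cf.\ \cite{FW}).

\begin{lemma}
\label{lem:acyclic}
For each $k$, the directed string diagram has no directed cycle.
\end{lemma}

\begin{proof}
A cycle must use an edge of some upward string. Let $U_r$ be the upward string with the largest label among those it uses. Any other string it uses is either upward with a smaller label or downward with a larger label. In both cases that string crosses $U_r$ once, from the right side of the diagram to the left. So the cycle can leave $U_r$ only toward the left and can arrive at $U_r$ only from the right. This is impossible, since $U_r$ separates the two sides.
\end{proof}

\begin{proposition}
\label{prop:bijection}
The rigorous paths of type $k$ are in bijection with the trails of type $k$, in such a way that $t^p$ is the weight of the trail corresponding to $p$.
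\end{proposition}

\begin{proof}
Identify a trail with its set $E$ of occupied edges. Trails are then exactly the edge sets that meet the top in the positions $I^k$, meet the bottom in the positions $J^k$, and meet each crossing in one of the five patterns heading the table below. The third pattern is the jump, and the others are the rests.

Let $D$ be the set of all edges of the downward strings. The last three rows of the table give the symmetric difference $E\sd D$ at the crossing $j$ of $U_r$ and $U_s$, $r<s$. In these rows $D$ contains, respectively, none of the four edges, the edges NE and SW, and all four. The entry $r\to s$ means one edge entering along $U_r$ and one leaving along $U_s$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|ccccc}
edges of $E$ & none & all & NE, SW & NW, SW & NE, SE\\
factor in the weight & $1$ & $1$ & $1$ & $t_j$ & $t_j^{-1}$\\ \hline
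both upward & none & all & $s\to s$ & $s\to r$ & $r\to s$\\
$U_r$ up, $U_s$ down & $s\to s$ & $r\to r$ & none & $s\to r$ & $r\to s$\\
both downward & all & none & $r\to r$ & $s\to r$ & $r\to s$
\end{tabular}
\end{center}
Apart from ``none'' and ``all'', each row lists exactly the passages permitted to a rigorous path. Also, $D$ meets the top in $I^k$ and the bottom in $\{1,\dots,m\}$. So the conditions on $E$ at the top and bottom say that $E\sd D$ reaches the boundary exactly in the bottom positions $m+1$ and $m$, that is, at $b_k$ and $b_{k+1}$. Consequently $p\sd D$ is a trail for every rigorous path $p$, and by the table its weight is $t^p$.

Conversely, let $E$ be a trail. At each crossing $E\sd D$ has as many incoming as outgoing edges, so it splits into a directed walk from $b_k$ to $b_{k+1}$ and some directed cycles. By Lemma \ref{lem:acyclic} there are no cycles and the walk repeats no crossing. Thus ``all'' never occurs, and $E\sd D$ is a rigorous path. The two constructions are inverse to each other.
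\end{proof}

From now on we use the same letter for a path and its trail.

\begin{example}
In Example \ref{ex:121}, a trail of type $1$ goes from $\{2,3\}$ to $\{1,3\}$ by a single jump in column $1$. The trail $p$ jumps at step $3$, and $p'$ jumps at step $1$.
\end{example}

\subsection{Degrees of the Monomials}

Let $\varepsilon_1,\dots,\varepsilon_{n+1}$ be the standard basis of $\bZ^{n+1}$, and let $\alpha_k=\varepsilon_k-\varepsilon_{k+1}$. Grade the ring $\bC[T]$ of Laurent polynomials by setting $\deg t_j=\varepsilon_r-\varepsilon_s$ when $j$ is the crossing of $U_r$ and $U_s$, $r<s$.

\begin{lemma}
\label{lem:degree}
If $p$ has type $k$, then $\deg t^p=-\alpha_k$. If crossing $j$ lies in column $i$, then $\deg t^{\lambda_j}=\alpha_{n+1-i}$. In particular the monomial \eqref{eq:box} has degree $0$.
\end{lemma}

\begin{proof}
A turn from $U_x$ onto $U_y$ contributes $\varepsilon_y-\varepsilon_x$ to $\deg t^p$. These contributions telescope to $\varepsilon_{k+1}-\varepsilon_k$.

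For the second claim, consider at each level the vector $\varepsilon_y-\varepsilon_x$, where $U_x$ and $U_y$ are the strings in positions $i$ and $i+1$. At level $j$ it is $\deg t_j$. Passing down through crossing $l$ adds $-\deg t_l$ to the basis vector in position $i_l$ and $\deg t_l$ to the one in position $i_l+1$, so it adds $C_{i,i_l}\deg t_l$ to our vector. The value at the bottom, which is $\alpha_{n+1-i}$, therefore equals $\deg t^{\lambda_j}$.
\end{proof}

\subsection{Paths Linked by a Box}

Call two rigorous paths \emph{linked} if, in one order or the other, they satisfy the box conditions for some box.

\begin{proposition}
\label{prop:linked}
Two rigorous paths are joined by a chain of linked paths if and only if they have the same type.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:degree}, linked paths have monomials of the same degree, and hence have the same type.

For the converse, say that column $i$ of a trail is \emph{open} at a given level if position $i+1$ is occupied there and position $i$ is empty. Thus $e_j=-1$ means that step $j$ is a rest with column $i_j$ open. A jump needs an open column, and adjacent columns cannot both be open. Therefore:
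\begin{itemize}
\item[($*$)] an open column $i$ stays open until there is a jump in it, and in the meantime there is no jump in the columns $i\pm1$.
\end{itemize}

Suppose that $(j,l)$ is a box in column $i$, and that a trail $p$ has $e_j=-1$ and jumps at step $l$. We \emph{raise} $p$ by replacing $i+1$ with $i$ in $I_j,\dots,I_{l-1}$. By ($*$) the result $p'$ is a trail, which jumps at $j$ instead of $l$. The exponent $e_j$ changes from $-1$ to $0$, and $e_l$ changes from $0$ to $1$. At each crossing between $j$ and $l$ in a column $i\pm1$ the exponent drops by $1$, and no other exponent changes. Comparing with \eqref{eq:box}, we see that $(p,p')$ satisfies all three box conditions.

Raising decreases the sum of the indices of the jumps, so every trail is joined by a chain to one that cannot be raised. It remains to show that of any two distinct trails of type $k$, at least one can be raised. Let $h$ be the first step at which they differ, and put $i=i_h$. One trail jumps at $h$, so the other, say $p$, rests with column $i$ open. Each trail has
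\[
\#\{x\in J^k: x\le i\}-\#\{x\in I^k: x\le i\}
\]
jumps in column $i$ altogether. Hence $p$ jumps in column $i$ after step $h$. Let $l$ be the first such step, and let $(j,l)$ be the box with bottom $l$. Then $h\le j<l$, and ($*$) gives $e_j=-1$. So $p$ can be raised.
\end{proof}

\section{Birationality of $F_\ii$}
\label{sec:birational}

\subsection{Solution of the Box Equations}

\begin{proposition}
\label{prop:base}
There is an isomorphism $T\times(\bC^*)^n\to P_\ii$, $(\tau,q)\mapsto a$, given by
\[
a_{\lambda_j}=\tau^{\lambda_j},\qquad a_p=q_k\,\tau^p\quad\text{for $p$ of type $k$.}
\]
\end{proposition}

\begin{proof}
The vectors $M_{\lambda_j}$ form a unitriangular matrix. So the formulas $a_{\lambda_j}=\tau^{\lambda_j}$ and $a_p=c_p\tau^p$ define new coordinates $(\tau,c)$ on the whole torus $(\bC^*)^{\mathcal D}$. In these coordinates the box equation of a linked pair is, after division by a unit, $c_p=c_{p'}$. By Proposition \ref{prop:linked}, the ideal of $P_\ii$ is generated by the differences $c_p-c_{p'}$ over all pairs of the same type. Every type occurs, since a path may go up $U_k$ and down $U_{k+1}$, turning where they cross. Take $q_k$ to be the common value of $c_p$ in type $k$.
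\end{proof}

\subsection{A Matrix Formula for $f_{\ii,a}$}

Let $z_i(x)\in SL_{n+1}$ be the identity matrix with the block in rows and columns $i,i+1$ replaced by
\[
\begin{pmatrix}x&0\\1&x^{-1}\end{pmatrix},
\]
and put $z_\ii(t)=z_{i_1}(t_1)\cdots z_{i_N}(t_N)$. In the notation of \cite{BZ}, $z_i(x)$ is $x_{-i}(x^{-1})$. For $q\in(\bC^*)^n$ and an invertible lower triangular matrix $Y$, define
\[
\Phi_q(Y)=1-\sum_{i=1}^n\frac{Y_{i+1,i}}{Y_{i+1,i+1}}-\sum_{k=1}^nq_k\det Y_{I^k,J^k},
\]
where $Y_{I,J}$ is the submatrix with rows $I$ and columns $J$. No reduced word enters this definition.

\begin{proposition}
\label{prop:matrix}
If $a\in P_\ii$ corresponds to $(\tau,q)$, then $f_{\ii,a}(t)=\Phi_q(z_\ii(\tau t))$.
\end{proposition}

\begin{proof}
Put $\ell_i(Y)=Y_{i+1,i}/Y_{i+1,i+1}$. Since $\tau^dt^d=(\tau t)^d$, it is enough to show that
\[
\ell_i(z_\ii(t))=\sum_{j:\,i_j=i}t^{\lambda_j}
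\qquad\text{and}\qquad
\det z_\ii(t)_{I^k,J^k}=\sum_{p\text{ of type }k}t^p .
\]

For invertible lower triangular $Y$ and $Y'$, matrix multiplication gives
\[
\ell_i(YY')=\ell_i(Y)\,\frac{Y'_{i,i}}{Y'_{i+1,i+1}}+\ell_i(Y').
\]
In particular $\ell_i(Yz_{i'}(x))=\ell_i(Y)\,x^{C_{i,i'}}+[i=i']\,x$. Multiplying in the factors of $z_\ii(t)$ one at a time gives the first identity.

By the Cauchy-Binet formula, the minor in the second identity is the sum of the products $\prod_j\det z_{i_j}(t_j)_{I_{j-1},I_j}$ over all sequences of sets $I^k=I_0,\dots,I_N=J^k$ of equal size. The minor $\det z_i(x)_{I,J}$ equals $x^{[i\in I]-[i+1\in I]}$ if $J=I$, equals $1$ if $J$ is obtained from $I$ by a jump in column $i$, and vanishes otherwise. So the nonzero terms are the weights of the trails of type $k$, and Proposition \ref{prop:bijection} finishes the proof.
\end{proof}

\subsection{Birationality of the Families}

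\begin{theorem}
\label{thm:main}
For any two reduced words $\ii$ and $\ii'$, there are an isomorphism $g:P_\ii\to P_{\ii'}$ and a birational map $H:F_\ii\dra F_{\ii'}$ lying over $g$. Moreover, $H$ is an isomorphism between open subsets that are dense in every fiber. In particular it induces a birational map $Z_{\ii,a}\dra Z_{\ii',g(a)}$ for every $a\in P_\ii$.
\end{theorem}

\begin{proof}
Maps with these properties can be inverted and composed, so we may assume that the words differ by one move. We first find an open set $V\subset T$ and an involution $\sigma$ of $V$ with $z_{\ii'}\circ\sigma=z_\ii$.

For a 2-move the two affected factors commute. We take $V=T$ and let $\sigma$ exchange the two coordinates.

For a 3-move, say that $\ii$ has $(i,i+1,i)$ in places $j,j+1,j+2$, and write $(u,v,w)=(t_j,t_{j+1},t_{j+2})$. In rows and columns $i,i+1,i+2$, the products $z_i(u)z_{i+1}(v)z_i(w)$ and $z_{i+1}(u')z_i(v')z_{i+1}(w')$ are
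\[
\begin{pmatrix}uw&0&0\\ w+v/u&v/(uw)&0\\ 1&1/w&1/v\end{pmatrix}
\quad\text{and}\quad
\begin{pmatrix}v'&0&0\\ u'&u'w'/v'&0\\ 1&w'/v'+1/u'&1/(u'w')\end{pmatrix}.
\]
With $\beta=uw+v$, they are equal when
\[
(u',v',w')=(\beta/u,\ uw,\ uv/\beta).
\]
Let $\sigma$ be this substitution, with the other coordinates fixed. Since $u'w'+v'=\beta$, it maps $V=\{\beta\ne0\}$ to itself, and applying it twice returns $(u,v,w)$.

Identify both parameter spaces with $T\times(\bC^*)^n$ by Proposition \ref{prop:base}, and let $g$ be the identity. The map
\[
H(\tau,q,t)=\bigl(\tau,\ q,\ \tau^{-1}\sigma(\tau t)\bigr)
\]
is an involution of the open set $\{\tau t\in V\}$. By Proposition \ref{prop:matrix} it pulls the equation of $F_{\ii'}$ back to the equation of $F_\ii$. So it identifies the parts of the two families that lie in this open set.

It remains to see, for a 3-move, that these parts are dense in every fiber. If not, then for some $q$ and one of the two words, say $\ii$, the hypersurface $\Phi_q(z_\ii(t))=0$ has a component inside $\{\beta=0\}$. As $\beta$ is irreducible, it then divides $\Phi_q(z_\ii(t))$ in $\bC[T]$. In either word $(j,j+2)$ is a box whose monomial \eqref{eq:box} is $uw/v$, so $\beta$ is homogeneous by Lemma \ref{lem:degree}. Hence $\beta$ divides every homogeneous component of $\Phi_q(z_\ii(t))$. By the same lemma the component of degree $0$ is the constant $1$, a contradiction.
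\end{proof}

\begin{corollary}
Smooth projective Calabi-Yau varieties birational to $Z_{\ii,a}$ and to $Z_{\ii',g(a)}$ have the same Hodge numbers.
\end{corollary}

\begin{proof}
By a theorem of Kontsevich \cite{Kon}, extending Batyrev's result on Betti numbers \cite{Betti}, birational smooth projective varieties with trivial canonical bundle have equal Hodge numbers.
\end{proof}

\begin{remark}
One may equally take $g(\tau,q)=(\tau',q)$ and $t\mapsto\tau'^{-1}\sigma(\tau t)$, where $\tau'$ is $\tau$ with the coordinates involved in the move written in reverse order. For a 3-move the map on fibers becomes
\[
(u,v,w)\mapsto\Bigl(\frac{uw+\kappa v}{u},\ \frac{uw}{\kappa},\ \frac{\kappa uv}{uw+\kappa v}\Bigr),
\qquad \kappa=\frac{\tau_{j+1}}{\tau_j\tau_{j+2}}=\frac{a_{\lambda_{j+2}}}{a_{\lambda_j}},
\]
which is the map of \cite[Sect.~4]{Rus}.
\end{remark}

\section{Comparing $F_\ii$ with Batyrev's Family}
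\label{sec:small}

Define $x^\circ\in\bZ^N$ by $x^\circ_j=s-r$ when $j$ is the crossing of $U_r$ and $U_s$, $r<s$. Let $\Delta^*$ be the polytope dual to $\Delta$ with respect to this point, that is, the set of $M\in\bR^N$ with $\langle M,x-x^\circ\rangle\le1$ for all $x\in\Delta$. The integrality of $\Delta^*$ is due to Rusinko \cite{Rus}. For the irredundancy of the inequalities see also Cho, Kim, Lee and Park \cite{CKLP}.

\begin{proposition}
The vectors $M_d$, $d\in\mathcal D$, are distinct and are the vertices of $\Delta^*$. In particular $\Delta^*$ is integral.
\end{proposition}

\begin{proof}
Applying the linear form $\varepsilon_r\mapsto-r$ to Lemma \ref{lem:degree} gives $\langle M_p,x^\circ\rangle=-1$ and $\langle M_{\lambda_j},x^\circ\rangle=1$. So the polytope $\Delta$ is defined by the inequalities $\langle M_d,x-x^\circ\rangle\le1$, and $\Delta^*$ is the convex hull of the $M_d$.

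The degree is a linear map sending the $M_d$ to the vertices $\pm\alpha_k$ of a cross-polytope. The $M_d$ of any one degree therefore span a face, and we may treat each degree separately. The $M_{\lambda_j}$ are linearly independent, which settles the degrees $\alpha_k$. A trail of type $k$ is determined by the vector $\eta\in\{0,1\}^N$ that marks its jumps. The indicator vector of $I_{j-1}$ is that of $I^k$ plus $\sum_{h<j}\eta_h\alpha_{i_h}$, and
\[
e_j=\eta_j+[i_j\in I_{j-1}]-[i_j+1\in I_{j-1}].
\]
So the $M_p$ of type $k$ are the images of distinct vertices of a cube under one unitriangular affine map. This settles the degrees $-\alpha_k$.
\end{proof}

Batyrev \cite[Sect.~4]{Bat} uses the same equation $f_{\ii,a}=0$, with coefficients whose logarithms are the values at the $M_d$ of a piecewise linear function on the fan over the faces of $\Delta^*$. As in \cite{Rus}, we take nonzero coefficients and use this condition in its algebraic form.

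\begin{definition}
Batyrev's parameter space is the closed subgroup $A_\ii\subset(\bC^*)^{\mathcal D}$ defined by the equations $\prod a_d^{\nu_d}=1$, one for each integer relation $\sum\nu_dM_d=0$ among the vertices of a facet of $\Delta^*$.
\end{definition}

The Lie algebra of $A_\ii$ is the space of complex piecewise linear functions on the fan. Hence $\dim A_\ii=N+\rank\Pic(X_\Delta)$, where $X_\Delta$ is the toric variety of $\Delta$; see \cite[Sect.~3.4]{Ful} and \cite[Rem.~4.2]{Bat}. Of the conditions defining a \emph{small} degeneration \cite[Def.~3.1]{Bat}, we need only the one that identifies the Picard groups of the fibers. It gives $\rank\Pic(X_\Delta)=\rank\Pic(G/B)=n$.

\begin{lemma}
\label{lem:facet}
If $(p,p')$ satisfies the box conditions for $(j,l)$, then $M_p$, $M_{p'}$, $M_{\lambda_j}$ and $M_{\lambda_l}$ lie on a common facet of $\Delta^*$.
\end{lemma}

\begin{proof}
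Following \cite{Rus}, let $\varphi(M)$ be the $l$th coordinate of $M$ minus the $j$th. By \eqref{eq:box} and the box conditions, the $j$th and $l$th coordinates of the four vectors are $(-1,0)$, $(0,1)$, $(1,2)$ and $(0,1)$. So $\varphi=1$ on each of them. For $h\ne j,l$ we have $\varphi(M_{\lambda_h})\le0$. For a trail, $e_l-e_j>1$ would require $e_j=-1$ and $e_l=1$, which ($*$) rules out. Thus $\varphi\le1$ on $\Delta^*$, and any facet containing the face $\varphi=1$ will do.
\end{proof}

\begin{theorem}
If the string degeneration given by $\ii$ is small, then $P_\ii=A_\ii$, so $F_\ii$ is Batyrev's family.
\end{theorem}

\begin{proof}
Lemma \ref{lem:facet} shows that each combinatorial box equation is among the equations of $A_\ii$. So $A_\ii$ is a closed subscheme of $P_\ii$, of dimension $N+n$. By Proposition \ref{prop:base}, $P_\ii$ is a torus of that same dimension.
\end{proof}

\end{document}
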